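# The exact adaptation rate for the central limit theorem in polynomially ergodic adaptive MCMC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider adaptive MCMC whose kernels satisfy $P_\theta V\le V-cV^{1-\alpha}+b$, and a function $|f|\le V^\beta$. We prove a functional central limit theorem in the whole range $\alpha+\beta\le 1/2$ known for homogeneous chains, boundary included, with no further moment assumption. We also determine exactly how fast the kernel may change. A nonincreasing bound $d_k$ on the $k$-th change suffices if and only if $d_k=o(k^{-1/2})$ and $d_k=O(k^{-\alpha/(1-\alpha-\beta)})$.

## 1. Setting and previous results

Let $\mathsf X$ carry a countably generated $\sigma$-field. Let $(P_\theta)_{\theta\in\Theta}$ be a jointly measurable family of Markov kernels with a common invariant probability $\pi$. An *adaptive chain* is a process $(X_k,\theta_k)$, adapted to a filtration $(\mathcal F_k)$, such that
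$$\mathbb P(X_{k+1}\in\cdot\mid\mathcal F_k)=P_{\theta_k}(X_k,\cdot).\tag{1}$$
Write $\|\mu\|_W=\sup_{|u|\le W}|\mu u|$. We assume:

**(H1)** There are $V:\mathsf X\to[1,\infty)$ and $b,c>0$ with $P_\theta V\le V-cV^{1-\alpha}+b$ for all $\theta$.

**(H2)** For each $R$ there are $m\ge1$ and $\epsilon>0$ such that $\|P^m_\theta(x,\cdot)-P^m_\theta(y,\cdot)\|_1\le2(1-\epsilon)$ for all $\theta$, whenever $V(x),V(y)\le R$.

Throughout,
$$\alpha,\beta\ge0,\qquad s:=\alpha+\beta\in(0,\tfrac12],\qquad |f|\le V^\beta,\qquad \pi f=0.$$
Put $V_k=V(X_k)$, $S_n=\sum_{k<n}f(X_k)$ and $\sigma^2(\theta)=\pi(f^2)+2\sum_{j\ge1}\pi(fP_\theta^jf)$. As in Atchadé and Fort [AF], changes of kernel are measured by
$$D_r(\theta,\theta')=\sup_x\frac{\|P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)\|_{V^r}}{V^r(x)},\qquad D=\max(D_0,D_{1-\alpha}).$$
We take these to be measurable; measurable upper bounds would serve equally well. By Hölder's inequality, $D_r\le D$ for $0\le r\le1-\alpha$.

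For homogeneous chains the CLT holds when $s\le1/2$ (see [JR], [DGM]). To my knowledge, the best results for adaptive chains are the following.

**General adaptation.** Theorem 2.3 of [AF] allows re-projections. Its assumptions A1–A3 require (H1) and a polynomial rate of convergence, which implies (H2), on compact parameter sets. They also require that re-projections are finitely many, and that $\theta_k$ stays in a random compact set and converges in $D$ to some $\theta_\star$. The theorem then needs three things.

1. The strict inequality $s<1/2$.
2. Finite expectation, between re-projections and for each $r\le1-\alpha$, of
$$\sum_k k^{-1+\rho(2-\delta)}D_r(\theta_{k-1},\theta_k)V_k^{2\beta+\alpha(\kappa+\delta)},\tag{2}$$
where $\kappa>1$, $0<\delta<1$, $\rho>1/2$ and $2\beta+\alpha(\kappa+\delta)<1-\alpha$.
3. An additional law of large numbers for squared resolvents, taken as a hypothesis.

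The third is derived from the drift only when $3\alpha+2\beta<1$. (Corollary 2.6 of [AF] prints $\beta<1-3\alpha$, but its proof needs this inequality.) For changes of order $k^{-a}$, condition (2) forces $a>\max\{\frac12,1-\frac{1-2s}{2\alpha}\}$.

**Rare adaptation.** Chimisov, Łatuszyński and Roberts [CLR, Theorem 3] adapt only after lags of order $j^\lambda$. Their CLT needs $\alpha<1/3$, $3\alpha+2\beta\le1$, $\lambda>1+\frac{1-\alpha}{1-2\alpha}$, and a $(2+\delta)$-moment for regeneration blocks. In place of (H2) they assume a one-step minorization and aperiodicity of each kernel.

**Geometric drift ($\alpha=0$).** The CLTs of [AM] and [FMPV] require $\beta<1/2$. The latter allows invariant laws and ergodicity constants that depend on $\theta$, which we do not pursue. The uniformly ergodic case is treated in [LV].

Other recent work concerns convergence of marginals [BR], almost sure rates [HLRR], and homogeneous chains [BRZ].

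## 2. New results

Define
$$\gamma=\frac{\alpha}{1-s}\le1,\qquad h_n=n^{1/(2-2s)}\le n,\qquad e_k=V_k^s\min\{1,\,D_s(\theta_{k-1},\theta_k)V_k^\alpha\}.$$
We use two conditions.

**(A)** For every $K\ge1$, $\ \sum_{k=1}^ne_k\mathbf 1\{V_k\le Kh_n\}=o_P(\sqrt n)$.

**(V)** $n^{-1}\sum_{k<n}\sigma^2(\theta_k)$ converges in probability to a random variable $\sigma^2$.

**Theorem 1.** *Under (H1), (H2), (A) and (V),*
$$\big(n^{-1/2}S_{\lfloor nt\rfloor}\big)_{0\le t\le1}\Longrightarrow\sigma\mathbb B\tag{3}$$
*in Skorokhod space, stably with respect to $\mathcal F_\infty$. Here $\mathbb B$ is a Brownian motion independent of $\mathcal F_\infty$.*

*Condition (V) holds with $\sigma^2=\sigma^2(\theta_\star)$ if, almost surely, $\|P_{\theta_k}(x,\cdot)-P_{\theta_\star}(x,\cdot)\|_1\to0$ for all $x$.*

**Theorem 2 (exact rate).** *Let $(d_k)$ be positive and nonincreasing, and consider the condition*
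$$d_k=o(k^{-1/2})\quad\text{and}\quad d_k=O(k^{-\gamma}).\tag{R}$$

*(a) If (R) holds, every adaptive chain satisfying (H1), (H2) and $D(\theta_{k-1},\theta_k)\le d_k$ satisfies (A).*

*(b) If (R) fails, there are such a chain and a function $f$ for which $S_n/\sqrt n$ does not converge to $N(0,\sigma^2(0))$, although $\theta_k\to0$ and $D(\theta,\theta')\le2|\theta-\theta'|$. The kernels are reversible, $\mathsf X$ is countable and $\Theta$ is an interval. If $d_k\neq O(k^{-\gamma})$, then $S_n/\sqrt n$ can be made non-tight.*

The usual step size $1/k$ therefore works in the whole range, even at $\alpha=1/2$. For $\alpha=0.2$ and $\beta=0.29$, steps $k^{-a}$ are allowed exactly when $a>1/2$, whereas (2) requires $a>0.95$. With $\alpha=0$, Theorem 1 also covers the boundary case $f^2\le V$ of geometric drift.

**Corollary 3.** *Assume A1–A3 of [AF] and $s\le1/2$. Then (3) holds with $\sigma^2=\sigma^2(\theta_\star)$ under either of the following:*

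*(i) the condition on (2);*

*(ii) $D(\theta_{k-1},\theta_k)=O(d_k)$ almost surely, for a nonincreasing sequence satisfying (R).*

By (i), the third hypothesis of [AF, Theorem 2.3] can be deleted.

**Corollary 4.** *Assume (H1) and (H2). Suppose $\theta_k$ changes only at deterministic times $0=T_0<T_1<\cdots$, with $T_j-T_{j-1}\ge c_0T_j^\zeta$ for some $c_0>0$ and $\zeta\in(1/2,1)$. Then (A) holds.*

This covers lags of order $j^\lambda$ for every $\lambda>1$, throughout $s\le1/2$.

The proofs start from the Poisson-equation decomposition of Métivier and Priouret, brought to adaptive MCMC in [AM]. To it we add the removal of high excursions, a bound on the quadratic variation that needs no square integrability of the Poisson solution, and uniform integrability estimates for the two critical cases.

## 3. Drift and Poisson estimates

By conditioning on $\{V_0\le R\}$, we may assume that $V_0$ is bounded. Constants $C$ do not depend on $n,x,\theta$ or on truncation parameters, unless a subscript says so. Fix $R_0\ge1$ with $cR_0^{1-\alpha}\ge4b$.

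By (H1), $V_k+c\sum_{j<k}V_j^{1-\alpha}-bk$ is a supermartingale. Hence, for stopping times $\tau\le n$,
$$\mathbb EV_\tau\le Cn,\qquad \mathbb P\Big(\max_{k\le n}V_k>\lambda\Big)\le \frac{Cn}\lambda,\qquad\sum_{k\le n}\mathbb EV_k^{1-\alpha}\le Cn.\tag{4}$$
For nonincreasing $r_k\ge0$, summation by parts gives
$$\sum_{k=1}^nr_k\,\mathbb E\big(V_{k-1}^{1-\alpha}+V_k^{1-\alpha}\big)\le C\sum_{k=1}^nr_k.\tag{5}$$
Similarly,
$$n^{-1}\sum_{j<n}P_\theta^jV^{1-\alpha}\le(V/n+b)/c.\tag{6}$$
By invariance, $\pi(L\wedge V^{1-\alpha})\le\pi\big(L\wedge\frac{V/n+b}{c}\big)$ for all $L$ and $n$. Thus $\pi V^{1-\alpha}\le b/c$.

For $0<t\le1$, concavity gives $P_\theta V^t\le V^t-\frac{tc}2V^{t-\alpha}$ on $\{V>R_0\}$, as in [JR]. So if $\tau$ is a stopping time, $h\ge R_0$ and $\tau'=\inf\{k\ge\tau:V_k\le h\}$, then
$$\mathbb E\Big[\sum_{\tau\le k<\tau'}V_k^{t-\alpha}\,\Big|\,\mathcal F_\tau\Big]\le \frac2{tc}V_\tau^t\quad\text{on }\{\tau<\infty\}.\tag{7}$$

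The next lemma is a uniform version of classical bounds [MT, Chapter 14].

**Lemma 5.** *For $t\in[\alpha,1]$ with $t>0$,*
$$\sum_{j\ge0}\|P_\theta^j(x,\cdot)-P^j_\theta(y,\cdot)\|_{V^{t-\alpha}}\le C_t\big(V^t(x)+V^t(y)\big).\tag{8}$$
*Moreover, $\sup_jP_\theta^jV^{1-\alpha}\le CV^{1-\alpha}$.*

*Proof.* Write $P=P_\theta$ and $\bar V(x,y)=V(x)+V(y)$. Let $F_N(x,y)$ be the sum in (8) over $j<N$. Under $P\otimes P$, the function $\bar V$ satisfies (H1) with $2b$ in place of $b$. Therefore
$$(P\otimes P)\bar V^t\le\bar V^t-\tfrac{tc}2\bar V^{t-\alpha}\quad\text{on }\{\bar V>R_0\}.$$
Take $m,\epsilon$ from (H2) for $R_0$. Put $L=R_0+2mb$, $a_1=4/(tc)$ and $a_2=(m+a_1)L/\epsilon$. We show by induction on $N$ that $F_N\le a_1\bar V^t+a_2$.

On $\{\bar V>R_0\}$ this follows from $F_N\le2\bar V^{t-\alpha}+(P\otimes P)F_{N-1}$.

On $\{\bar V\le R_0\}$, write $P^m(x,\cdot)-P^m(y,\cdot)=\lambda(\mu-\nu)$. Here $\mu,\nu$ are probabilities, $\lambda\le1-\epsilon$, $\lambda\mu\le P^m(x,\cdot)$ and $\lambda\nu\le P^m(y,\cdot)$. Then
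$$F_N(x,y)\le mL+\lambda(\mu\otimes\nu)F_{N-m}\le mL+a_1L+(1-\epsilon)a_2=a_2 .$$
This proves (8).

Let $W=V^{1-\alpha}$. By (8) with $t=1$, the oscillation of $P^jW$ on $\{V\le R_0\}$ is uniformly bounded. That set has $\pi$-measure at least $3/4$, and $\pi P^jW\le b/c$. Hence $P^jW\le C$ on it. Off it, $PW\le W$. Induction gives $P^jW\le W+C$ everywhere. ∎

Take $t=s$ in (8) and integrate over $y$, using $s\le1-\alpha$. Since total variation distance to $\pi$ is nonincreasing, we get
$$\sum_j\|P^j_\theta(x,\cdot)-\pi\|_{V^\beta}\le CV^s(x),\qquad\|P_\theta^j(x,\cdot)-\pi\|_1\le \frac{CV^s(x)}{j+1}.\tag{9}$$

Fix $x_\circ\in\mathsf X$ and set $G_\theta u(x)=\sum_{j\ge0}\big(P_\theta^ju(x)-P_\theta^ju(x_\circ)\big)$.

**Lemma 6.** *If $|u|\le V^\beta$, then $|G_\theta u|\le CV^s$, $\ (I-P_\theta)G_\theta u=u-\pi u$, and*
$$|G_\theta u-G_{\theta'}u|\le CV^s\min\{1,D_s(\theta,\theta')V^\alpha\}.$$

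*Proof.* The first two claims follow from (9). The function $v=G_\theta u-G_{\theta'}u$ vanishes at $x_\circ$ and satisfies
$$(I-P_\theta)v=r:=(P_\theta-P_{\theta'})G_{\theta'}u.$$
Use (8) with $t=s+\alpha\le1$. It shows that $P^j_\theta v(x)-P_\theta^jv(x_\circ)\to0$, so telescoping gives
$$G_\theta u-G_{\theta'}u=G_\theta(P_\theta-P_{\theta'})G_{\theta'}u.\tag{10}$$
As $|r|\le CD_sV^s$, the same case of (8) gives $|v|\le CD_sV^{s+\alpha}$. ∎

Put $g_\theta=G_\theta f$ and $q_\theta=g_\theta^2-(P_\theta g_\theta)^2=2fg_\theta-f^2$. Then
$$|q_\theta|\le CV^{s+\beta}\le CV^{1-\alpha},\qquad\pi q_\theta=\sigma^2(\theta).$$

We can now prove the last assertion of Theorem 1. By Hölder's inequality,
$$|(P_{\theta_\star}-P_{\theta_k})g_{\theta_k}(x)|\le C\|P_{\theta_\star}(x,\cdot)-P_{\theta_k}(x,\cdot)\|_1^{1-s}V^s(x).$$
By (10), (8) and dominated convergence, $g_{\theta_k}\to g_{\theta_\star}$ pointwise. Dominated convergence under $\pi$ then gives $\sigma^2(\theta_k)\to\sigma^2(\theta_\star)$.

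## 4. Proof of Theorem 1

### Step 1. Removing high excursions

Choose $K_n\to\infty$ so slowly that (A) holds with $K_n$ in place of $K$. Put $H=K_nh_n$, so that $nH^{s-1}=o(\sqrt n)$. Take $n$ large enough that $H\ge\max(2R_0,V_0)$. Define
$$\tau'_0=0,\qquad\tau_i=\inf\{k\ge\tau'_{i-1}:V_k>H\},\qquad\tau'_i=\inf\{k\ge\tau_i:V_k\le R_0\}.$$
Let $I_k=0$ if $\tau_i\le k<\tau_i'$ for some $i$, and $I_k=1$ otherwise. Then $I_k$ is $\mathcal F_k$-measurable, and $I_k=1$ implies $V_k\le H$.

Since $V_{\tau_i'}\le V_{\tau_i}/2$, telescoping gives
$$\sum_{k<n}I_k(V_{k+1}-V_k)\ge\tfrac12\sum_{i:\tau_i\le n}V_{\tau_i}-V_0 .$$
The left side has expectation at most $bn$. Combining this with (7) and $V_{\tau_i}^s\le H^{s-1}V_{\tau_i}$, we get
$$\mathbb E\sum_{k\le n}(1-I_k)V_k^\beta\le C\,\mathbb E\sum_{i:\tau_i\le n}V_{\tau_i}^s\le CnH^{s-1}=o(\sqrt n).\tag{11}$$

Set
$$y_k=I_kg_{\theta_k}(X_k),\qquad u_k=I_kP_{\theta_k}g_{\theta_k}(X_k),\qquad z_{k+1}=I_kg_{\theta_k}(X_{k+1}),\qquad z_0=y_0 .$$
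These variables are square integrable because $2s\le1$. The $\Delta_{k+1}=z_{k+1}-u_k$ are martingale differences. Put $M_m=\sum_{k=1}^m\Delta_k$ and $A_m=\sum_{k\le m}|y_k-z_k|$.

If $I_{k-1}=I_k$, Lemma 6 gives $|y_k-z_k|\le Ce_k\mathbf 1\{V_k\le H\}$. Otherwise $k$ is some $\tau_i$ or $\tau_i'$, and $|y_k-z_k|\le CV_{\tau_i}^s$. So (A) and (11) give
$$A_n=o_P(\sqrt n).\tag{12}$$
Since $I_kf(X_k)=y_k-u_k=\Delta_{k+1}+y_k-z_{k+1}$, we obtain
$$\max_{m\le n}|S_m-M_m|\le2\max_{k\le n}|y_k|+o_P(\sqrt n).\tag{13}$$

### Step 2. Two tail estimates

We claim that
$$\max_{k\le n}|g_{\theta_k}(X_k)|=o_P(\sqrt n),\tag{14}$$
and that for every $\eta>0$,
$$\lim_{R\to\infty}\limsup_n\mathbb P\Big(\sum_{k<n}V_k^{s+\beta}\mathbf 1\{V_k>R\}>\eta n\Big)=0.\tag{15}$$
If $s<1/2$, then $s+\beta<1-\alpha$, and both claims follow from (4).

Now let $s=1/2$. Then $h_n=n$, so (A) and (4) give $\sum_{k\le n}e_k=o_P(\sqrt n)$.

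*A maximal inequality.* Let $0\le w_n\le V^\beta$ and $a=\limsup_n\sqrt n\,\pi w_n$. We show that
$$\limsup_n\mathbb P\Big(\max\Big\{\sum_{k<n}w_n(X_k),\ \max_{1\le m\le n}G_{\theta_m}w_n(X_m)\Big\}>\eta\sqrt n\Big)\le\frac{2a}\eta.\tag{16}$$
For $J<n$,
$$G_\theta w_n=\sum_{j<J}(P_\theta^jw_n-\pi w_n)+P_\theta^JG_\theta w_n\ge-n\pi w_n-CP_\theta^JV^{1/2}.$$
Average over $J<n$ and use (6). For a suitable constant $C_1$ this gives
$$U_\theta:=G_\theta w_n+n\pi w_n+C_1(1+V/n)\ge0 .$$
Let $Z_m=U_{\theta_m}(X_m)+\sum_{k<m}w_n(X_k)$. Define $Z'_m$ in the same way, with $\theta_{m-1}$ in place of $\theta_m$. Then
$$|Z_m-Z_m'|\le Ce_m,\qquad\mathbb E[Z'_{m+1}\mid\mathcal F_m]\le Z_m+\pi w_n+C/n .$$
Let $\tau$ be the first $m\ge1$ at which $Z_m'>\eta\sqrt n$, or $\sum_{k\le m}e_k>\varepsilon\sqrt n$, or $m=n$. Only the $e_m$ with $m<\tau$ enter the telescoping sum for $Z'_\tau$, so
$$\mathbb EZ'_\tau\le2n\pi w_n+C+C\varepsilon\sqrt n .$$
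Apply Markov's inequality, let $n\to\infty$, and then let $\varepsilon\to0$. This gives
$$\limsup_n\mathbb P\Big(\max_{1\le m\le n}Z_m'>\eta\sqrt n\Big)\le2a/\eta.$$
Since $\max_m|Z_m-Z'_m|=o_P(\sqrt n)$, the same bound holds for $Z_m$. Finally, $\max_mZ_m$ dominates the quantity in (16).

*Proof of (15).* Take $w_n=V^\beta\min\{1,\sqrt{V/(Kn)}\}\mathbf 1\{V>R\}$. Then $a\le K^{-1/2}\pi(V^{1-\alpha};V>R)$. On $\{\max_{k\le n}V_k\le Kn\}$, the sum in (15) equals $\sqrt{Kn}\sum_{k<n}w_n(X_k)$. By (4) and (16), the $\limsup$ in (15) is at most
$$C/K+2\pi(V^{1-\alpha};V>R)/\eta.$$
Let $K\to\infty$ and then $R\to\infty$.

*Proof of (14).* Take $w_n=V^\beta\mathbf 1\{V>\delta n\}$ with $\delta>0$. Then $\sqrt n\,\pi w_n\le\delta^{-1/2}\pi(V^{1-\alpha};V>\delta n)\to0$, so $a=0$.

The functions $v=G_\theta w_n\pm g_\theta$ satisfy $|v|\le CV^{1/2}$, and $(I-P_\theta)v\ge-\pi w_n$ on $\{V>\delta n\}$. Run a homogeneous $P_\theta$-chain $Y$ from $x$, and let $T$ be its hitting time of $\{V\le\delta n\}$. Then
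$$v(x)\ge\mathbb Ev(Y_{T\wedge j})-\pi w_n\,\mathbb ET .$$
For large $n$, (7) with $t=1/2$ gives $\mathbb ET\le CV^{1/2}(x)$. With $t=1$ it gives $\sum_j\mathbb E[V^{1/2}(Y_j);T>j]<\infty$. Letting $j\to\infty$, we obtain
$$|g_\theta|\le G_\theta w_n+C\sqrt{\delta n}+C(\pi w_n)V^{1/2}.$$
Since $\delta$ is arbitrary, (14) follows from (16) and (4).

### Step 3. A law of large numbers

We claim that
$$\max_{m\le n}\Big|\sum_{k<m}\big(I_kq_{\theta_k}(X_k)-\sigma^2(\theta_k)\big)\Big|=o_P(n).\tag{17}$$
Fix $R$ and put $\bar q_\theta=q_\theta\mathbf 1\{V\le R\}-\pi(q_\theta;V\le R)$. By (15), (11) and $\pi V^{s+\beta}<\infty$, it suffices to prove that $\max_{m\le n}|\sum_{k<m}\bar q_{\theta_k}(X_k)|=o_P(n)$.

By Lemma 6, $|\bar q_\theta|\le C_R$ and $|\bar q_\theta-\bar q_{\theta'}|\le C_RD_s(\theta,\theta')$. Let $v_\theta=\sum_{j<J}P_\theta^j\bar q_\theta$. The identity
$$P_\theta^j-P_{\theta'}^j=\sum_{l<j}P_\theta^l(P_\theta-P_{\theta'})P_{\theta'}^{j-1-l}\tag{18}$$
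gives $|v_\theta-v_{\theta'}|\le C_{R,J}\min\{1,D_s(\theta,\theta')V^s\}$.

Write $\bar q_\theta=(I-P_\theta)v_\theta+P_\theta^J\bar q_\theta$. Summed along the chain, the first part equals a martingale with bounded increments, plus bounded end terms, plus $\sum_k(v_{\theta_k}-v_{\theta_{k-1}})(X_k)$. The last sum is bounded in absolute value by
$$C_{R,J}\sum_{k=1}^n\min(1,e_k)\le C_{R,J}\sum_{k=1}^n\big(e_k\mathbf 1\{V_k\le H\}+1-I_k\big)=o_P(n).$$
So the first part contributes $o_P(n)$, uniformly in $m\le n$. For the second part, (9) and (4) give $\mathbb E\sum_{k<n}|P^J_{\theta_k}\bar q_{\theta_k}(X_k)|\le C_Rn/J$. Letting $J\to\infty$ proves (17).

### Step 4. The quadratic variation

Let $Q_m=\sum_{k=1}^m\Delta_k^2$, and let $N_m$ be the martingale $\sum_{k<m}u_k\Delta_{k+1}$. Summing $\Delta_{k+1}^2=z_{k+1}^2-u_k^2-2u_k\Delta_{k+1}$ gives
$$Q_m=\sum_{k<m}I_kq_{\theta_k}(X_k)+z_m^2-z_0^2+\sum_{k<m}(z_k^2-y_k^2)-2N_m.\tag{19}$$

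Let $B_m=\max_{k\le m}\max(|y_k|,|z_k|,|u_k|)$. Since $f^2\le V^{s+\beta}$, (15) implies $\max_{k\le n}|f(X_k)|=o_P(\sqrt n)$. With (12) and (14), this gives $A_n+B_n=o_P(\sqrt n)$.

Choose $\varepsilon_n\to0$ with $\mathbb P(A_n+B_n>\varepsilon_n\sqrt n)\to0$, and put
$$\tau=n\wedge\inf\{k:A_k+B_k>\varepsilon_n\sqrt n\}.$$
Take expectations in (19) at time $\tau$. Since $z_\tau^2\le CV_\tau$, (4) yields
$$\mathbb EQ_\tau\le C\sum_{k<n}\mathbb EV_k^{1-\alpha}+C\,\mathbb EV_\tau+2\varepsilon_n^2n\le Cn .$$
By Doob's inequality, $\mathbb E\max_{m\le\tau}N_m^2\le4\varepsilon_n^2n\,\mathbb EQ_\tau=o(n^2)$. Also $\mathbb P(\tau=n)\to1$. Hence all terms on the right of (19) after the first sum are $o_P(n)$, uniformly in $m\le n$. By (17) and (V),
$$Q_{\lfloor nt\rfloor}/n\to t\sigma^2\quad\text{in probability, for each }t\in[0,1].\tag{20}$$

### Step 5. Conclusion

We have $\max_{k\le n}|\Delta_k|\le2B_n=o_P(\sqrt n)$. Also $\max_{k\le n}|\Delta_k|\le C\max_{k\le n}V_k^{1/2}$, which by (4) exceeds $\lambda\sqrt n$ with probability at most $C/\lambda^2$. Hence
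$$\mathbb E\max_{k\le n}|\Delta_k|=o(\sqrt n).\tag{21}$$

We use the martingale functional CLT [EK, Theorem 7.1.4]. It says that martingales starting at $0$ converge in law to $\sqrt a\,\mathbb B$ if their largest jumps tend to $0$ in $L^1$ and their quadratic variations at each time $t$ tend in probability to $at$, for a constant $a\ge0$.

The passage to a random variance is standard. Choose $k_n\to\infty$ with $k_n=o(n)$ and $k_n\mathbb E\max_{k\le n}|\Delta_k|=o(\sqrt n)$. The first $k_n$ increments are then negligible, and we discard them. Choose $\mathcal F_{k_n}$-measurable $\sigma_n$ tending to $\sigma$ in probability. Given $E\in\mathcal F_\infty$ of positive probability, choose $E_n\in\mathcal F_{k_n}$ with $\mathbb P(E\triangle E_n)\to0$.

- If $E\subset\{\sigma>\eta\}$ with $\eta>0$, we may take $E_n\subset\{\sigma_n>\eta\}$. By (20) and (21), the theorem applies to $M/(\sigma_n\sqrt n)$ under $\mathbb P(\cdot\mid E_n)$. So $M/(\sigma\sqrt n)\Rightarrow\mathbb B$ under $\mathbb P(\cdot\mid E)$.
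- If $E=\{\sigma=0\}$, the theorem with $a=0$ gives $M/\sqrt n\Rightarrow0$ under $\mathbb P(\cdot\mid E)$.

Letting $\eta\to0$, we find that $M_{\lfloor n\cdot\rfloor}/\sqrt n$ converges stably to $\sigma\mathbb B$. By (13) and (14), (3) follows. ∎

## 5. Proof of Theorem 2(a)

The drift bounds the expected time spent above level $h$ by $Cnh^{\alpha-1}$. To reach the critical rate $O(k^{-\gamma})$ we must improve this to $o(nh^{\alpha-1})$.

**Lemma 7.** *Let $h\ge1$, let $m\ge h^\alpha$ be an integer, and put $\phi=\min(1,V/h)$. If $D(\theta_{k-1},\theta_k)\le d$ for all $k>k_0$, then*
$$\mathbb E\#\{k\le n:V_k>h\}\le C(k_0+m)h^{\alpha-1}+Cn\Big[\frac{h^{2\alpha-1}}m+e^{Cdm^2}\Big(\frac1h+\pi\phi\Big)\Big].$$

*Proof.* Put $\psi=\phi+\pi\phi$. If $|r_l|\le\phi^{1-\alpha}$ for each $l$, then (8) with $t=1$ gives
$$\sum_{l<m}|P_\theta^lr_l(x)-P_\theta^lr_l(y)|\le\min\{2m,\,Ch^{\alpha-1}(V(x)+V(y))\}\le Cm(\phi(x)+\phi(y)).$$
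Integrating over $y$, we get
$$\sum_{l<m}|P^l_\theta r_l-\pi r_l|\le Cm\psi.\tag{22}$$
In particular, $\sum_{l<m}P_\theta^l\psi\le Cm\psi$.

By the last part of Lemma 5, $P^j_{\theta'}\phi\le\min\{1,C(V/h)^{1-\alpha}\}$. Hence $(P_\theta-P_{\theta'})P_{\theta'}^j\phi$ is bounded in absolute value by $CD(\theta,\theta')\phi^{1-\alpha}$. It also has $\pi$-mean zero. So (18) and (22) give
$$|P_\theta^i\psi-P^i_{\theta'}\psi|\le CD(\theta,\theta')\,m\psi\qquad(i\le m).\tag{23}$$

Fix $k\ge k_0$. Let $T=\inf\{j\ge k:V_j\le R_0\}$, which is finite by (7), and put $a_i=\mathbb E[\psi(X_{T+i})\mid\mathcal F_T]$. Telescope $P^{i-j}_{\theta_{T+j}}\psi(X_{T+j})$ over $0\le j\le i$. By (1) and (23),
$$a_i\le P_{\theta_T}^i\psi(X_T)+Cdm\sum_{j<i}a_j\qquad(i<m).$$
The discrete Gronwall inequality now gives
$$\sum_{i<m}a_i\le(1+Cdm)^m\sum_{i<m}P^i_{\theta_T}\psi(X_T)\le Cme^{Cdm^2}(1/h+\pi\phi).$$
Moreover,
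$$\sum_{j=k}^{k+m-1}\mathbf 1\{V_j>h\}\le h^{2\alpha-1}\sum_{k\le j<T}V_j^{1-2\alpha}+\sum_{i<m}\psi(X_{T+i}).$$
By (7), the first term on the right has expectation at most $Ch^{2\alpha-1}\mathbb EV_k^{1-\alpha}$.

Sum over $k_0\le k\le n$ and use (4). Each $j\in[k_0+m,n]$ is counted $m$ times on the left. By (4) again, the earlier $j$ contribute at most $C(k_0+m)h^{\alpha-1}$. ∎

Put $p=s+2\alpha-1$, so that $e_k\le d_kV_k^{1-\alpha+p}$. If $p\le0$, then (5) gives $\mathbb E\sum_{k\le n}e_k\le C\sum_{k\le n}d_k=o(\sqrt n)$, and (A) follows.

Now let $p>0$, that is, $\gamma>1/2$. Note that
$$h_n^{2\alpha}=n^\gamma,\qquad n^{1-\gamma}h_n^p=\sqrt n .$$
Fix $\delta>0$. Apply Lemma 7 with $h=\delta h_n$, $m=\lceil Lh^\alpha\rceil$, $k_0=\lceil n/L\rceil$ and $d=d_{k_0}$.

For fixed $L$, the quantity $dm^2$ stays bounded and $m=o(n)$. Also $h^{1-\alpha}\pi\phi\to0$ by dominated convergence, because $\alpha>0$ and $h^{1-\alpha}\phi\le V^{1-\alpha}$. The bound of the lemma is therefore at most $(C/L+o(1))nh^{\alpha-1}$. Letting $L\to\infty$ gives
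$$\mathbb E\#\{k\le n:V_k>\delta h_n\}=o(nh_n^{\alpha-1}).\tag{24}$$

Fix $\varepsilon>0$ and split the sum in (A) into three parts.

*Terms with $k>\varepsilon n$ and $\delta h_n<V_k\le Kh_n$.* By (24), their expected sum is at most
$$C(\varepsilon n)^{-\gamma}(Kh_n)^{1-\alpha+p}\,o(nh_n^{\alpha-1})=o(\sqrt n).$$

*Terms with $k>\varepsilon n$ and $V_k\le\delta h_n$.* By (4), their expected sum is at most $C\varepsilon^{-\gamma}\delta^p\sqrt n$.

*Terms with $k\le\varepsilon n$.* If $\gamma<1$, (5) bounds their expected sum by $CK^p\varepsilon^{1-\gamma}\sqrt n$.

If $\gamma=1$, then $\alpha=s=1/2$ and $e_k\le CV_k/k$. Put $n'=\lceil\varepsilon n\rceil$. Applying (4) on dyadic blocks shows that, with probability at least $1-C/L$, we have $V_k\le L\sqrt{kn'}$ for all $1\le k\le n'$. On that event,
$$\sum_{k\le n'}e_k\le CL^{1/2}(n')^{1/4}\sum_{k=1}^{n'}k^{-3/4}V_k^{1/2}.$$
By (5), the right side has expectation at most $C\sqrt{Ln'}$. Take $L=\varepsilon^{-1/2}$.

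Letting $n\to\infty$, then $\delta\to0$, then $\varepsilon\to0$ proves (A). ∎

## 6. Proof of Theorem 2(b)

### Case 1: $\limsup_k\sqrt k\,d_k>0$

We use a slowed version of the familiar two-state example of state-dependent adaptation (see [AT]). Let $\mathsf X=\{\pm1\}$, $V=1$, $f(x)=x$, and $P_\theta(x,x)=(1+\theta)/2$ for $|\theta|\le1/2$. Put
$$\varepsilon_k=\tfrac12\min\{d_{k+1},(k+1)^{-1/2}\},\qquad\theta_k=\varepsilon_kX_k .$$
Then $D(\theta_{k-1},\theta_k)\le d_k$, and the $X_{k+1}$ are independent with means $\varepsilon_k$. So $(S_n-\sum_{k<n}\varepsilon_k)/\sqrt n\Rightarrow N(0,1)$. But the centering $n^{-1/2}\sum_{k<n}\varepsilon_k$ is at least $\frac12\min(\sqrt n\,d_n,1)$, which does not tend to zero.

### Case 2: $\limsup_k k^\gamma d_k=\infty$

Here necessarily $\alpha>0$.

**Parameters.** Let $n_0=0$. Given $n_j$, define
$$\ell_j=\max\{j+1,\lceil(2/d_{n_j})^{1/2}\rceil\},\quad v_j=\ell_j^{1/\alpha},\quad p_j=2^{-j-2}/v_j,\quad N_j=\lceil n_jp_j/j\rceil .$$
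Since $p_jv_j^s=2^{-j-2}\ell_j^{-1/\gamma}$, the hypothesis lets us choose $n_j$ inductively so that
$$n_j>jn_{j-1},\qquad\sqrt{n_j}\ge\sum_{i<j}N_iv_i^s,\qquad\sqrt{n_j}\,p_jv_j^s\ge j^2.\tag{25}$$
As $p_jv_j^{2s}\le1$, we have $n_jp_j\ge j^4$. Consequently
$$N_j\to\infty,\qquad N_j/p_j\le2n_j/j,\qquad N_jv_j^s\ge j\sqrt{n_j}.\tag{26}$$

**Kernels.** Let $\mathsf X=\mathbb Z$, $\Theta=[0,1/2]$ and $X_0=0$.

- From $0$, move to each of $j$ and $-j$ with probability $p_j$, for $j\ge1$. Otherwise stay.
- From $\pm j$, move to $0$ with probability $1/\ell_j$. Failing that, change sign with probability $\theta$, and otherwise stay.

Every $P_\theta$ is reversible for the probability with $\pi(\pm j)=\pi(0)p_j\ell_j$. Put
$$V(0)=1,\qquad V(\pm j)=v_j,\qquad f(0)=0,\qquad f(\pm j)=\pm v_j^\beta.$$
Then (H1) holds with $c=1$ and $b=3/2$. Condition (H2) holds because $P_\theta(x,0)\ge\frac12V(x)^{-\alpha}$. Also $\pi f=0$ and $D(\theta,\theta')\le2|\theta-\theta'|$.

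Whatever the adaptation, $Y=|X|$ is a homogeneous Markov chain. We construct $X$ from $Y$, from an independent fair initial sign for each excursion, and from independent uniform variables that decide the sign changes.

**Adaptation.** In stage $j$, let $t_1$ be the first time after $n_{j-1}$ at which $Y$ jumps from $0$ to $j$. Let $t_{i+1}$ be the first such time after $t_i+2\ell_j$. Call the excursion starting at $t_i$ a *trial* if $i\le N_j$ and $t_i+2\ell_j\le n_j$.

If a trial starts with a negative sign, apply the pulse
$$\theta_{t_i+r}=\vartheta_r:=\min(r,2\ell_j-r)/\ell_j^2,\qquad0\le r\le2\ell_j .$$
At all other times set $\theta_k=0$.

This rule is adapted, the pulses are disjoint, and $\theta_k\to0$. In stage $j$ we have $D(\theta_{k-1},\theta_k)\le2/\ell_j^2\le d_{n_j}\le d_k$. A trial is affected by no pulse other than its own.

**All trials are completed with high probability.** From state $y$, the mean time for $Y$ to reach $0$ is at most $V(y)$. The mean return time to $0$ is at most $3/2$. So, by Wald's identity, the mean time to reach $j$ from $0$ is at most $1/p_j$.

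By (H1), $\mathbb EV(Y_{n_{j-1}})\le1+\frac32n_{j-1}$ and $\mathbb EV(Y_{t_i+2\ell_j})\le v_j+3\ell_j\le1/p_j$. Thus $\mathbb E(t_{i+1}-t_i)\le3/p_j$, and
$$\mathbb Et_{N_j+1}\le C(n_{j-1}+N_j/p_j)\le Cn_j/j .$$
With probability tending to one, stage $j$ therefore has $N_j$ trials, all finished before time $n_j$.

**The trials are biased.** Let $Z_i$ be the sum of $f$ over the excursion starting at $t_i$, computed as if it were a trial. By the strong Markov property, the $Z_i$ are i.i.d. The length of the excursion is geometric with mean $\ell_j$, so $\mathbb EZ_i^2\le2v_j^{2s}$.

Set $\vartheta_r=0$ for $r>2\ell_j$. Averaging over the initial sign gives
$$\mathbb EZ_i=\frac{v_j^\beta}2\sum_{k\ge0}(1-1/\ell_j)^k\Big[1-\prod_{r<k}(1-2\vartheta_r)\Big].$$
All terms are nonnegative. Since $\sum_r\vartheta_r=1$, the product is at most $e^{-2}$ for $k\ge2\ell_j$. Also $(1-1/\ell_j)^{2\ell_j}\ge1/16$. Hence $\mathbb EZ_i\ge v_j^s/40$.

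By Chebyshev's inequality and (26), $\sum_{i\le N_j}Z_i\ge j\sqrt{n_j}/80$ with probability tending to one.

**Conclusion.** Let $W_j$ be the contribution of all trials to $S_{n_j}$. By (25), the trials of earlier stages contribute at most $\sqrt{n_j}$ in expected absolute value. So $W_j/\sqrt{n_j}\to\infty$ in probability.

Now reverse the initial signs of all excursions that are not trials. This preserves the law of the construction, leaves $(\theta_k)$ and $W_j$ unchanged, and negates $S_{n_j}-W_j$. Thus $\mathbb P(S_{n_j}\ge W_j)\ge1/2$, and $S_n/\sqrt n$ is not tight. ∎

**Remark.** The same kernels with $\theta_k\equiv0$ recover the known fact that $s\le1/2$ cannot be relaxed. Let $\alpha>0$ and $1/2<s\le1$, and choose $\ell_j\ge2$ so that $p_jv_j^{2s}\to\infty$. With probability bounded below, $Y$ reaches $j$ by time $2/p_j$ and stays there for $\ell_j$ steps. By symmetry, $S_{\lceil3/p_j\rceil}\ge v_j^s$ with probability bounded below, so $S_n/\sqrt n$ is not tight.

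## 7. Proofs of the corollaries, and an application

**Proof of Corollary 3.** Condition (V) holds by A3 and the argument at the end of Section 3, applied on a compact set containing $(\theta_k)$ and $\theta_\star$.

In case (i), the strong Markov property at the re-projection times shows that the series (2), with $r=s$, converges almost surely. Since $\rho>1/2$ and $\kappa>1$,
$$\sum_kk^{-\delta/2}D_s(\theta_{k-1},\theta_k)V_k^{s+\alpha\delta}<\infty\quad\text{a.s.}$$
On $\{V_k\le Kh_n\}$ we have $e_k\le(Kn)^{(1-\delta)/2}D_s(\theta_{k-1},\theta_k)V_k^{s+\alpha\delta}$. Kronecker's lemma gives (A).

It remains to localize, as in [AM] and [AF]. Let $\Theta_l$ be increasing compact sets whose interiors cover the open parameter set. Let $T$ be the first $k\ge l$ at which $\theta_k\notin\Theta_l$ or a re-projection is due. In case (ii), also stop if $D(\theta_{k-1},\theta_k)>ld_k$. Then $\mathbb P(T=\infty)\to1$ as $l\to\infty$.

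On an extension of the probability space, follow the original process from time $l$ to time $T$. Then continue from $X_T$ with the frozen kernel $P_{\theta_{T-1}}$; if $T=l$, use any fixed parameter in $\Theta_l$.

The new process satisfies (1), (H1), (H2) and (V). It satisfies (A), directly in case (i) and by Theorem 2(a) in case (ii). So Theorem 1 applies to it. Stable convergence may be restricted to $\{T=\infty\}$, where the two processes agree from time $l$ on. Letting $l\to\infty$ finishes the proof. ∎

**Proof of Corollary 4.** We have $e_k=0$ unless $k$ is some $T_j$, and $e_k\le V_k^{1/2}$ always. By (4) and Borel–Cantelli on dyadic blocks, almost surely $V_k^{1/2}\le k^\zeta$ for all large $k$. With $w_j=\min(V^{1/2},T_j^\zeta)$, it therefore suffices to show that
$$\sum_{j\ge1:\,T_j\le n}\mathbb Ew_j(X_{T_j})=o(\sqrt n).$$
Let $m_j=T_j-T_{j-1}$. For $T_{j-1}\le k\le T_j-m_j/2$, (9) gives
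$$\mathbb E[w_j(X_{T_j})\mid\mathcal F_k]=P_{\theta_k}^{T_j-k}w_j(X_k)\le\pi V^{1/2}+CT_j^\zeta V_k^s/m_j\le CV_k^{1-\alpha}.$$
There are at least $m_j/2$ such $k$. Averaging over them,
$$\mathbb Ew_j(X_{T_j})\le C\sum_{T_{j-1}\le k<T_j}(k+1)^{-\zeta}\,\mathbb EV_k^{1-\alpha}.$$
By (5), the total is $O(n^{1-\zeta})=o(\sqrt n)$. ∎

**Application.** Consider the adaptive Langevin algorithm of [AF] under their assumptions C1–C2. Let $\nu$ be the tail index, which is $\eta-d$ in their notation; for a Student target it is the number of degrees of freedom.

For $4<p<\nu+2$, Propositions 2.8–2.11 of [AF] give A1–A3 with $V=(1+|x|^2)^{p/2}$ and $\alpha=2/p$. They also give $D(\theta_{k-1},\theta_k)=O(1/k)$ almost surely.

Let $f$ be centered with $|f(x)|\le C(1+|x|)^r$ and $0\le r<\nu/2-1$. Choose $p\in(2r+4,\nu+2)$ and $\beta=r/p$. Corollary 3(ii) then gives the functional CLT for $f$. This covers every $\nu>2$, which is the threshold quoted in [AF] for the non-adaptive sampler. Their adaptive result needed $\nu>4$.
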